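\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{O_{\prec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\odist}{\operatorname{ordered-dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\HS}{\mathrm{HS}}
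\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hv}{\hat{\mathbf{v}}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hSigma}{\widehat{\Sigma}}

\title[Outliers in random effects models]
{A short proof for outlier eigenvalues and eigenvectors in high-dimensional
random effects models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fan, Johnstone, and Sun that locates,
to accuracy $n^{-1/2+\eps}$, the outlier eigenvalues of MANOVA estimators in
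Gaussian random effects models with spiked covariances. The proof rests on one
estimate for the mean of a resolvent, obtained by Gaussian integration by
parts. It needs no entrywise resolvent analysis, fluctuation averaging, or free
probability, and the absence of outliers in the unspiked model is proved along
the way. The same estimate gives their theorems on eigenvectors, Gaussian
fluctuations, and spike estimation.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that $p$ traits are recorded on both members of $n/2$ twin pairs. A
standard model for member $j$ of pair $i$ is
\[\by_{i,j}=\boldsymbol{\mu}+\boldsymbol{\alpha}_i+\boldsymbol{\eps}_{i,j},
\qquad \boldsymbol{\alpha}_i\sim\N(0,\Sigma_1),\qquad
\boldsymbol{\eps}_{i,j}\sim\N(0,\Sigma_2),\]
with all effects independent. The multivariate analysis of variance (MANOVA)
estimates $\Sigma_1$ by half the difference of the between-pair and within-pair
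mean squares. This estimate is unbiased, but when $p$ is comparable to $n$, its
extreme eigenvalues can be far from those of $\Sigma_1$. For instance, one large
eigenvalue of $\Sigma_2$ can create outliers on both sides of its spectrum.

Fan, Johnstone, and Sun \cite{FJS18} described this behavior for general mixed
models in which each covariance is a multiple of the identity plus a few spikes.
Their main theorem matches the outliers with the roots of a deterministic
equation $\det T(\lambda)=0$, up to an error $n^{-1/2+\eps}$. Companion theorems
treat the eigenvectors, the fluctuations, and a procedure for estimating the
spikes.

Their proof has two substantial ingredients. The first, imported from
\cite{FJ22}, is that the unspiked model has no outliers. It extends results of
\cite{BS98,KY17} to indefinite quadratic forms. The second is a pair of
resolvent approximations, proved by expanding resolvent entries in minors and
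applying fluctuation averaging to arrays with one, two, and four indices. Fan,
Sun, and Wang \cite{FSW21} later obtained the first-order limits for
non-isotropic noise, without a rate, from a strong asymptotic freeness theorem
and free deterministic equivalents.

We replace both ingredients by a single estimate, Lemma \ref{lem:mean}. It says
that away from the bulk, and for $\Im z\geq n^{-1/2}$ up to a constant, the
\emph{means} of normalized resolvent traces are within $O(1/n)$ of their
Marcenko-Pastur predictions. We use it in three ways.\medskip

\noindent{\bf No outliers without spikes.} At height $n^{-1/3}$, it shows that a
given window of width $n^{-1/3}$ away from the bulk is empty with probability at
least $1/2$. Eigenvalues concentrate on the smaller scale $n^{-1/2}$, so the
middle half of the window is empty with overwhelming probability.\medskip

\noindent{\bf Linear functions of the resolvent.} At height $n^{-1/2}$,
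concentration removes the expectation. Taking real parts then moves the estimate
to the real axis, at the cost of the squared height $1/n$.\medskip

\noindent{\bf Quadratic functions of the resolvent.} These are derivatives of
linear functions with respect to the matrix of the quadratic form, so one finite
difference evaluates them.\medskip

The main theorem needs only the first two steps. Its complete proof consists of
Propositions \ref{prop:Q0} and \ref{prop:T}, Section \ref{sec:proofs} through
the proof of Theorem \ref{thm:outliers}, and Appendices
\ref{app:prelim}--\ref{app:linear}. We also prove the three companion theorems.
For spike estimation, we observe that the procedure of \cite{FJS18} searches
along a deterministic curve. This makes the problem one-dimensional and avoids
an inverse function theorem for random maps. Sections
\ref{sec:model}--\ref{sec:estimation} state the model and the four theorems,
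which keep the numbers they have in \cite{FJS18}.

The reduction to a Schur complement, and the way eigenvalues, eigenvectors, and
fluctuations are read from it, follow Paul \cite{Pau07} and \cite{FJS18}.
Combining integration by parts with the Poincar\'e inequality is a
well-established method \cite{Pas05,HT05}, which was applied to complex spiked
models in \cite{LV11,CCHM12}. For real matrices, its usual form excludes
outliers by identifying the $1/n$ correction to the mean spectral law
\cite{Sch05}. We avoid this step by subtracting Stieltjes transforms at
different heights, a device of Bai and Silverstein \cite{BS98}, and then using
concentration at each point of a net, in the spirit of \cite{BBvH23}. The
continuity argument in $\Im z$ is borrowed from proofs of local laws such as
\cite{KY17}, and the integral representation in Proposition \ref{prop:Q0} is of
the kind used in \cite{HLN07}. Differentiating a deterministic equivalent is
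also a known device. See the account of work of Louart in \cite{SD26}, a paper
that treats one and two resolvents of sample covariance matrices at spectral
arguments outside $[0,\infty)$. Our arguments rely on the Gaussian assumption of
\cite{FJS18}. We do not recover the Hilbert-Schmidt form of their linear
resolvent lemma, which none of the four theorems requires.

\subsection*{Notational conventions}
We write $A'$ for the transpose, $\|A\|$ and $\|A\|_\HS$ for the operator and
Hilbert-Schmidt norms, and $\spec(A)$ for the eigenvalues with multiplicity. For
two finite real multisets of equal size, $\odist$ is the largest difference
between corresponding order statistics. It is infinite if the sizes differ. It
is at most $h$ whenever some bijection moves each element by at most $h$.

An event holds \emph{with high probability} if, for each $D>0$, its probability
is at least $1-n^{-D}$ once $n\geq n_0$. We write $\xi\prec\zeta$ or
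$\xi=\Op(\zeta)$ if, for each $\eps>0$, $|\xi|\leq n^\eps\zeta$ with high
probability. Constants $C,c>0$ may change between lines and depend only on the
fixed constants in the hypotheses. The threshold $n_0$ may depend also on $\eps$
and $D$. In particular, polynomially many high-probability events may be
intersected. We always take $n$ large and, without loss of generality,
$\eps<1/2$.

\section{Model}\label{sec:model}
The data and the estimator are
\[Y=X_0\beta+U_1\alpha_1+\ldots+U_k\alpha_k\in\R^{n\times p},
\qquad \hSigma=Y'BY.\]
Here $X_0\beta$, $U_r\in\R^{n\times m_r}$, and $B\in\R^{n\times n}$ are
deterministic. The matrices $\alpha_r\in\R^{m_r\times p}$ are independent, and
$\alpha_r$ has i.i.d.\ $\N(0,\Sigma_r)$ rows. The hypotheses are those of
\cite{FJS18}.

\begin{assumption}\label{assump:main}
As $n\to\infty$, the integer $k$ and constants $C,c,\bar C>0$ stay fixed, and
for each $r$:
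\begin{enumerate}[(a)]
\item $p/n$ and $m_r/n$ lie in $(c,C)$, and $\|U_r\|<C$.
\item $B$ is symmetric, with $BX_0=0$ and $\|B\|<C/n$.
\item $\Sigma_r=\sigma_r^2\Id+V_r\Theta_rV_r'$ with $0\leq\sigma_r^2<C$. The
matrix $V_r$ has $l_r<C$ orthonormal columns (possibly none), and
$\Theta_r\succeq0$ is diagonal with $\|\Theta_r\|<\bar C$.
\end{enumerate}
\end{assumption}

As in \cite{FJS18}, the spikes lie above the noise level, although Theorems
\ref{thm:outliers} and \ref{thm:vectors} use only $\Sigma_r\succeq0$. Let $\cS$
be the span of the columns of $V_1,\ldots,V_k$, let $P_\cS$ and $P_{\cS^\perp}$
be the projections onto $\cS$ and $\cS^\perp$, and put
\[L=\dim\cS,\qquad N=p-L,\qquad M=m_1+\ldots+m_k,\qquad \tr=N^{-1}\Tr.\]
The normalization of $\tr$ is the same for matrices of every size. Let $P_r$
project $\R^M$ onto its $r$th block of coordinates, let
$U=(U_1\mid\cdots\mid U_k)$, and define
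\[H=NU'BU,\qquad \Omega=\sum_{r=1}^k\sigma_rP_r,\qquad F=\Omega H\Omega.\]
These are symmetric $M\times M$ matrices of bounded norm. The bulk law $\mu_0$
is defined by the following classical fact.

\begin{theorem}[\cite{MP67,SB95}]
Let $F$ be any real symmetric matrix. For $z$ in the upper half-plane $\C^+$,
the equation
\begin{equation}\label{eq:MP}
z=-\frac1{m_0}+\tr F(\Id+m_0F)^{-1}
\end{equation}
has exactly one solution $m_0=m_0(z)$ in $\C^+$, and
$m_0(z)=\int(y-z)^{-1}\mu_0(dy)$ for a probability measure $\mu_0$ on $\R$.
\end{theorem}

The integral defines $m_0$ everywhere off $\supp(\mu_0)$. Write
\[d(z)=\dist(z,\supp(\mu_0)),\quad
\supp(\mu_0)_\delta=\{x\in\R:d(x)<\delta\},\quad
\cU_\delta=\{z\in\C:d(z)\geq\delta\}.\]

\begin{proposition}\label{prop:Q0}
If $d(z)>0$, then $m_0(z)\neq0$, the matrices
\[J=(\Id+m_0F)^{-1},\qquad Q_0=m_0J\]
exist, and \eqref{eq:MP} holds. Moreover,
$\partial_zQ_0=(\partial_zm_0)J^2$ and
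$\|\partial_z^jQ_0\|\leq j!\,d(z)^{-j-1}$ for all $j\geq0$. In particular,
$J=\Id-FQ_0$ has bounded norm on $\cU_\delta$.
\end{proposition}
\begin{proof}
As a rational function of $m_0$, the right side of \eqref{eq:MP} has poles at
$0$ and at $-1/f$ for each nonzero eigenvalue $f$ of $F$. By conjugation and
continuity, $m_0(z)$ avoids these poles and solves \eqref{eq:MP} whenever
$d(z)>0$.

In an eigenbasis of $F$, the matrix $Q_0$ is diagonal with entries
$q=m_0/(1+fm_0)$, which gives the formula for $\partial_zQ_0$. Each $q$ maps
$\C^+$ analytically to $\C^+$, and $-i\eta\,q(i\eta)\to1$ as $\eta\to\infty$. By
Nevanlinna's representation theorem, $q$ is the Stieltjes transform of a
probability measure. As $q$ is analytic and real on $\R\setminus\supp(\mu_0)$,
Stieltjes inversion shows that this measure is carried by $\supp(\mu_0)$. The
bounds follow.
\end{proof}

\section{Outlier eigenvalues and eigenvectors}\label{sec:outliers}
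For $d(z)>0$, define
\[R_0(z)=H-H\Omega Q_0(z)\Omega H,\qquad t_r(z)=\tr P_rR_0(z),\qquad
w_{rs}(z)=N^{-1}\|P_rR_0(z)P_s\|_\HS^2.\]
Since $\Omega R_0\Omega=FJ$, we have $\sigma_r^2t_r=\tr P_rFJ$ and
$\sigma_r^2\sigma_s^2w_{rs}=N^{-1}\|P_rFJP_s\|_\HS^2$. So $t_r$ and $w_{rs}$ are
the functions of \cite{FJS18}, written in the form that also covers
$\sigma_r=0$. Set
\[T(z)=z\Id-\sum_{r=1}^kt_r(z)\Sigma_r,\]
and let $\Lambda_0$ be the multiset of zeros of $\det T$ in
$\R\setminus\supp(\mu_0)$, each repeated according to its order.

\begin{proposition}\label{prop:T}
On $\R\setminus\supp(\mu_0)$ we have $\partial_xT(x)\succeq\Id$ and
\begin{equation}\label{eq:T}
T=-m_0^{-1}\Id-\sum_{r=1}^kt_rV_r\Theta_rV_r'.
\end{equation}
For $\lambda\in\Lambda_0$, the kernel of $T(\lambda)$ lies in $\cS$, and its
dimension is the multiplicity of $\lambda$.
\end{proposition}
\begin{proof}
Since $\partial_xQ_0\succeq0$, each $\partial_xt_r\leq0$, so
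$\partial_xT\succeq\Id$. By \eqref{eq:MP},
$\sum_r\sigma_r^2t_r=\tr FJ=x+1/m_0$. This gives \eqref{eq:T}, and hence
$\ker T\subseteq\cS$. The ordered eigenvalues of $T(x)$ are locally Lipschitz
and increase at rate at least 1. So near $\lambda$, $|\det T(x)|$ is comparable
to $|x-\lambda|^{\dim\ker T(\lambda)}$.
\end{proof}

The main theorem is the following.

\begin{theorem}[Outlier locations]\label{thm:outliers}
Let Assumption \ref{assump:main} hold, and fix $\delta,\eps>0$. With high
probability, there are multisets $\Lambda_\delta$ and $\widehat\Lambda_\delta$
such that
\[\Lambda_0\cap\cU_\delta\subseteq\Lambda_\delta\subseteq\Lambda_0,\qquad
\spec(\hSigma)\cap\cU_\delta\subseteq\widehat\Lambda_\delta
\subseteq\spec(\hSigma),\qquad
\odist(\Lambda_\delta,\widehat\Lambda_\delta)<n^{-1/2+\eps}.\]
\end{theorem}

Call $\lambda\in\Lambda_0$ \emph{$\delta$-isolated} if it is simple and at
distance at least $\delta$ from both $\supp(\mu_0)$ and the rest of $\Lambda_0$.
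For such a root, let $\bv$ be a unit vector in $\ker T(\lambda)$ and put
$\gamma=\bv'\partial_\lambda T(\lambda)\bv$. Let $\hl$ be the eigenvalue of
$\hSigma$ nearest to $\lambda$, and $\hv$ a unit eigenvector for it. To settle
ambiguities such as the sign, sample eigenvectors are drawn uniformly from the
unit sphere of their eigenspace.

\begin{theorem}[Eigenvector projections]\label{thm:vectors}
Let Assumption \ref{assump:main} hold, and let $\lambda$ be $\delta$-isolated
for a fixed $\delta>0$.
\begin{enumerate}[(a)]
\item For a suitable sign of $\bv$, we have
$\|P_\cS\hv-\gamma^{-1/2}\bv\|\prec n^{-1/2}$.
\item Given that $P_{\cS^\perp}\hv\neq0$, its direction is uniform on the unit
sphere of $\cS^\perp$ and independent of $P_\cS\hv$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gaussian fluctuations]\label{thm:CLT}
In the same setting, put
\[\nu=\frac2{N\gamma^2}\left(\frac{(\gamma-1)^2}{\partial_\lambda m_0(\lambda)}
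+\sum_{r,s=1}^kw_{rs}(\lambda)(\bv'\Sigma_r\bv)(\bv'\Sigma_s\bv)\right).\]
Then $\nu>c/n$, and $\nu^{-1/2}(\hl-\lambda)$ converges in law to $\N(0,1)$.
\end{theorem}

\section{Estimation of principal eigenvalues and eigenvectors}
\label{sec:estimation}
Fix matrices $B_1,\ldots,B_k$, each satisfying Assumption \ref{assump:main}(b).
An argument $\ba\in\R^k$ indicates that a quantity is computed with
$B=\sum_ja_jB_j$. Thus $H(\ba)$, $F(\ba)$, and $\hSigma(\ba)$ are linear in
$\ba$. Where $\Id+F(\bb)$ is invertible, define $s(\bb)\in\R^k$ by
\[s_j(\bb)=\tr P_j\big[H(\bb)-H(\bb)\Omega(\Id+F(\bb))^{-1}\Omega H(\bb)\big].\]
With $m_0$ and $t_j$ evaluated at $(x,\ba)$, linearity gives
\begin{equation}\label{eq:s}
s(m_0\ba)=m_0\cdot(t_1,\ldots,t_k).
\end{equation}

\begin{assumption}\label{assump:est}
For a constant $c>0$ and all $\bb,\tilde\bb$ in the domain of $s$,
\[\|s(\bb)-s(\tilde\bb)\|\geq
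\frac{c\,\|\bb-\tilde\bb\|}{(1+\|\bb\|)(1+\|\tilde\bb\|)}.\]
\end{assumption}

To estimate the spikes of $\Sigma_r$, fix $\delta>0$ and call $(x,\ba)$
\emph{admissible} if
\[\|\ba\|=1,\qquad x\geq\delta+\sup\supp(\mu_0(\ba)),\qquad
t_j(x,\ba)=0\ \text{ for all }j\neq r.\]
For each admissible point with $x\in\spec(\hSigma(\ba))$, Algorithm 1 of
\cite{FJS18} outputs the pair $(\hmu,\hv)$, where $\hmu=x/t_r(x,\ba)$ and $\hv$
is a unit eigenvector of $\hSigma(\ba)$ for $x$. Let $\cM$ be the multiset of
outputs, and $\widehat\cE$ the multiset of their first entries.

\begin{theorem}[Spike estimation]\label{thm:estimation}
Let Assumptions \ref{assump:main} and \ref{assump:est} hold, and fix
$\delta,\tau>0$. Suppose the diagonal entries of $\Theta_r$ are at least $\tau$
and differ pairwise by at least $\tau$. There is a constant $c_0$, independent
of $\bar C$, such that for each $\eps>0$, statements (a) and (b) below hold
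together with high probability. Statement (c) holds for every $n$.
\begin{enumerate}[(a)]
\item $\odist(\widehat\cE,\cE)<n^{-1/2+\eps}$ for some
$\cE\subseteq\spec(\Sigma_r)$ that includes every eigenvalue above $c_0$.
\item If $\mu\in\cE$, $(\hmu,\hv)\in\cM$, and $|\hmu-\mu|<n^{-1/2+\eps}$, then
$\|P_\cS\hv-\alpha\bv\|<n^{-1/2+\eps}$ for some $\alpha\in(0,1]$ and some unit
vector $\bv$ with $\Sigma_r\bv=\mu\bv$.
\item Each output $\hv$ has the property in Theorem \ref{thm:vectors}(b).
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}
Choose coordinates in which $\cS=\R^L\times\{0\}$, and identify $\cS$ with
$\R^L$. The matrix obtained by stacking $\alpha_1,\ldots,\alpha_k$ can be
written as $\sqrt N\,(\Xi\mid\Omega X)$. Here $X\in\R^{M\times N}$ has i.i.d.\
$\N(0,1/N)$ entries. The matrix $\Xi\in\R^{M\times L}$ is independent of $X$ and
has independent rows, those of block $r$ having law
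$\N(0,N^{-1}\Sigma_r|_\cS)$. Since $BX_0=0$,
\[\hSigma=\begin{pmatrix}\Xi'H\Xi&\Xi'H\Omega X\\
X'\Omega H\Xi&X'FX\end{pmatrix}.\]
For $z\notin\spec(X'FX)$, define
\[G=(X'FX-z\Id)^{-1},\qquad Q=XGX',\qquad R=H-H\Omega Q\Omega H,\qquad
\hK=z\Id-\Xi'R\Xi.\]
The deterministic counterparts of $Q$, $R$, and $\hK$ are $Q_0$, $R_0$, and
$K=T|_\cS$. For real $x\notin\spec(X'FX)$ and $\by=(\by_1,\by_2)$, elimination
of $\by_2$ gives
\begin{equation}\label{eq:schur}
\hSigma\by=x\by\quad\Longleftrightarrow\quad
\hK(x)\by_1=0\ \text{ and }\ \by_2=-GX'\Omega H\Xi\by_1.
\end{equation}
Furthermore,
\begin{equation}\label{eq:dK}
\partial_x\hK=\Id+\Xi'H\Omega XG^2X'\Omega H\Xi\succeq\Id,
\end{equation}
so a solution of \eqref{eq:schur} has
$\|\by\|^2=\by_1'\partial_x\hK(x)\by_1$.

Let $\Delta=Q-Q_0$. The next two lemmas are proved in Appendix
\ref{app:resolvent}. In both, $\delta>0$ is any fixed constant.

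\begin{lemma}\label{lem:bulk}
With high probability, $\spec(X'FX)\subset\supp(\mu_0)_\delta$.
\end{lemma}

\begin{lemma}\label{lem:linear}
For $x\in\cU_\delta\cap\R$ and deterministic real symmetric $A$ with
$\|A\|\leq C$,
\[\tr A\Delta(x)\prec n^{-1},\qquad \tr A\,\partial_x\Delta(x)\prec n^{-1/2}.\]
\end{lemma}

\subsection{First-order behavior}
By Lemma \ref{lem:bulk} and the Gaussian norm bound \eqref{eq:norm}, with high
probability $\|X\|,\|\Xi\|\leq C$ and $\|G\|\leq2/\delta$ on $\cU_\delta$. On
this event, using also Proposition \ref{prop:Q0},
\begin{equation}\label{eq:bounded}
R,\ R_0,\ \hK-z\Id,\ K-z\Id,\text{ and their first two derivatives have norm
at most }C\text{ on }\cU_\delta.
\end{equation}
As $\delta$ is arbitrary, this bound and those below also hold with $\delta$
replaced by any fixed fraction of it.

Fix $x\in\cU_\delta\cap\R$ and a unit vector $\bv\in\cS$, and set
\begin{equation}\label{eq:Gamma}
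\Gamma=\sum_{r=1}^k(\bv'\Sigma_r\bv)P_r,\qquad A=\Omega H\Gamma H\Omega.
\end{equation}
Then $\Xi\bv\sim\N(0,\Gamma/N)$ and $\bv'K\bv=x-\tr\Gamma R_0$. Therefore
\begin{equation}\label{eq:split}
\bv'(K-\hK)\bv=Z-\tr A\Delta,\qquad Z=(\Xi\bv)'R(\Xi\bv)-\tr\Gamma R.
\end{equation}
Given $X$, the variable $Z$ has the law of
\begin{equation}\label{eq:chi}
N^{-1}\sum_{i=1}^Md_i(\zeta_i^2-1),
\end{equation}
where the $\zeta_i$ are i.i.d.\ $\N(0,1)$ and the $d_i$ are the eigenvalues of
$\Gamma^{1/2}R\Gamma^{1/2}$. These are bounded with high probability, so
Bernstein's inequality gives $Z\prec n^{-1/2}$. Lemma \ref{lem:linear} bounds
the other term of \eqref{eq:split}. The same reasoning applies to the
$x$-derivative of \eqref{eq:split}. As $L$ is bounded, polarization yields
\begin{equation}\label{eq:close}
\|\hK(x)-K(x)\|\prec n^{-1/2},\qquad
\|\partial_x\hK(x)-\partial_xK(x)\|\prec n^{-1/2}.
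\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:outliers}]
We work on the high-probability event where $X'FX$ has no eigenvalue in
$\cU_{\delta/4}$ and \eqref{eq:bounded} holds there. All zeros of $\det K$ and
$\det\hK$ in this set satisfy $|x|\leq C_1$ for a constant $C_1$. Put
\[\cD=\cU_{\delta/2}\cap[-C_1-1,C_1+1],\qquad h=n^{-1/2+\eps/2}.\]
Apply \eqref{eq:close} on an $n^{-1/2}$-net of $\cD$, and \eqref{eq:bounded}
between net points. With high probability, $\|\hK-K\|\leq h$ on all of $\cD$.

Let $\kappa_\ell(x)$ and $\hat\kappa_\ell(x)$ be the $\ell$th smallest
eigenvalues of $K(x)$ and $\hK(x)$. On each connected component $I$ of $\cD$,
these two functions are continuous and differ by at most $h$. By Proposition
\ref{prop:T} and \eqref{eq:dK}, both increase at rate at least 1, so each has at
most one zero in $I$. If either vanishes at some $x\in I\cap\cU_\delta$, then
$[x-h,x+h]\subset I$, and the other vanishes in this interval. Pair these two
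zeros, and do so for every such $(I,\ell)$.

By Proposition \ref{prop:T} and \eqref{eq:schur}, the zeros of the $\kappa_\ell$
list $\Lambda_0\cap\cD$, and those of the $\hat\kappa_\ell$ list
$\spec(\hSigma)\cap\cD$, both with multiplicity. So the paired zeros form the
required multisets $\Lambda_\delta$ and $\widehat\Lambda_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vectors}]
Theorem \ref{thm:outliers} gives $\hl-\lambda\prec n^{-1/2}$. Write
$\hv=(\hv_1,\hv_2)$. By \eqref{eq:schur} and \eqref{eq:dK}, with high
probability $\hK(\hl)\hv_1=0$ and $\hv_1'\partial_x\hK(\hl)\hv_1=1$. Moving from
$\hl$ to $\lambda$ by \eqref{eq:bounded} and then applying \eqref{eq:close},
\[\|K(\lambda)\hv_1\|\prec n^{-1/2},\qquad
\hv_1'\partial_xK(\lambda)\hv_1=1+\Op(n^{-1/2}).\]
Apart from its simple zero eigenvalue, $K(\lambda)$ has no eigenvalue in
$(-\delta,\delta)$. Otherwise a second function $\kappa_\ell$ would vanish in
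$(\lambda-\delta,\lambda+\delta)$, contrary to isolation. So the first estimate
gives $\|\hv_1-\alpha\bv\|\prec n^{-1/2}$ with $\alpha=\bv'\hv_1$, and we choose
the sign of $\bv$ to make $\alpha\geq0$. The second then reads
$\alpha^2\gamma=1+\Op(n^{-1/2})$. Since $1\leq\gamma\leq C$, part (a) follows.

For an orthogonal $N\times N$ matrix $O$, the substitution $X\mapsto XO$
preserves the law of $X$ and the spectrum of $\hSigma$, and it sends each
eigenvector $(\by_1,\by_2)$ to $(\by_1,O'\by_2)$. So $(\hv_1,O'\hv_2)$ has the
law of $(\hv_1,\hv_2)$. Averaging over Haar-distributed $O$ gives (b).
\end{proof}

\subsection{Fluctuations of outlier eigenvalues}
To identify the variance we use the following consequence of Lemma
\ref{lem:linear}, derived in Appendix \ref{app:quadratic}.

\begin{lemma}\label{lem:quadratic}
In the setting of Lemma \ref{lem:linear},
$\tr A\Delta A\Delta=(\partial_xm_0)(\tr AJ^2)^2+\Op(n^{-1/2})$.
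\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Quantities without an argument are evaluated at $\lambda$. By \eqref{eq:T} and
$T\bv=0$,
\[\delta\leq|m_0|^{-1}=\Big|\sum_rt_r\,\bv'V_r\Theta_rV_r'\bv\Big|
\leq\sum_r|t_r|\,\bv'\Sigma_r\bv.\]
Cauchy-Schwarz gives $t_r^2\leq(m_r/N)w_{rr}$. So
$w_{rr}(\bv'\Sigma_r\bv)^2\geq c$ for some $r$. As every term of $\nu$ is
nonnegative, $\nu>c/n$.

In the notation of the preceding proof, $\hK(\hl)\hv_1=0$ implies
\[\bv'\hK(\hl)\bv=(\bv-\hv_1/\alpha)'\hK(\hl)(\bv-\hv_1/\alpha)\prec n^{-1}.\]
By Taylor's theorem, \eqref{eq:bounded}, and \eqref{eq:close}, the left side is
$\bv'\hK(\lambda)\bv+\gamma(\hl-\lambda)+\Op(n^{-1})$. Now \eqref{eq:split},
$K\bv=0$, and Lemma \ref{lem:linear} give
\begin{equation}\label{eq:linearized}
\gamma(\hl-\lambda)=Z+\Op(n^{-1}).
\end{equation}

By \eqref{eq:chi}, the variance of $Z$ given $X$ is
$(2/N)\tr\Gamma R\Gamma R$. With $A$ as in \eqref{eq:Gamma},
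\[\tr\Gamma R\Gamma R=\tr\Gamma R_0\Gamma R_0
-2\tr(\Omega H\Gamma R_0\Gamma H\Omega)\Delta+\tr A\Delta A\Delta.\]
The first term is the double sum in $\nu$, and the second is $\Op(n^{-1})$ by
Lemma \ref{lem:linear}. Since
$\gamma-1=\tr A\,\partial_xQ_0=(\partial_xm_0)\tr AJ^2$, Lemma
\ref{lem:quadratic} shows that the third is
$(\gamma-1)^2/\partial_xm_0+\Op(n^{-1/2})$. So the conditional variance is
$\gamma^2\nu\,(1+\Op(n^{-1/2}))$. In particular, with high probability
$\max_i|d_i|\leq C$ and $\sum_id_i^2\geq cN$. Lyapunov's central limit theorem,
applied to \eqref{eq:chi} given $X$, shows that $Z/(\gamma\sqrt\nu)$ converges
in law to $\N(0,1)$. The theorem follows from \eqref{eq:linearized}.
\end{proof}

\subsection{Guarantees for spike estimation}
We need to know how $\mu_0$ varies with $F$. The following deterministic lemma
is proved in Appendix \ref{app:quadratic}. A tilde in it marks quantities
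defined from a real symmetric matrix $\tilde F$ in place of $F$.

\begin{lemma}\label{lem:perturb}
Fix $\delta>0$. There are $C,c>0$ such that, for $\|\tilde F-F\|<c$, we have
$\supp(\tilde\mu_0)\subset\supp(\mu_0)_\delta$. For such $\tilde F$ and
$z\in\cU_\delta$, the functions $\tilde m_0(z)$ and $\tilde Q_0(z)$ are smooth
in $(z,\tilde F)$, and their derivatives of order at most two are bounded by $C$
with respect to operator norms. Also, $\supp(\mu_0)\subset[-C,C]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:estimation}]
The substitution $X\mapsto XO$ preserves the spectra of all the matrices
$\hSigma(\ba)$, so (c) follows as in Theorem \ref{thm:vectors}(b).

Let $W=V_r\Theta_rV_r'|_\cS$ have nonzero eigenvalues
$\theta_1>\ldots>\theta_{l_r}$, with unit eigenvectors $\bv_i$. At an admissible
point, put $u=-m_0t_r$ and $\bb=m_0\ba$, and note that $m_0<0$. Let $\be_r$ be
the $r$th coordinate vector of $\R^k$. By \eqref{eq:s}, \eqref{eq:T}, and the
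identity $\sum_j\sigma_j^2t_j=x+1/m_0$,
\begin{equation}\label{eq:curve}
s(\bb)=-u\be_r,\qquad -m_0K=\Id-uW,\qquad
(x,\ba)=\frac{(1+\sigma_r^2u,\,-\bb)}{\|\bb\|}.
\end{equation}
If $u\neq0$, then also $x/t_r=\sigma_r^2+1/u$.\medskip

\emph{The admissible curve.} We claim that every $u\in(0,u_0)$ occurs at an
admissible point, for a constant $u_0>0$ independent of $\bar C$. The supports
of the $\mu_0(\ba)$ are uniformly bounded for $\|\ba\|=1$. So for a small
constant $c_1$, the function $m_0(\cdot,\ba)$ takes every value in $(-c_1,0)$ on
$x\geq\delta+\sup\supp(\mu_0(\ba))$. Decrease $c_1$ so that $s$ is smooth on
$\|\bb\|\leq c_1$. By Assumption \ref{assump:est}, its differential is
nonsingular there, and $\|s(\bb)\|\geq u_0$ on the boundary sphere for some
$u_0>0$. The image of the open ball is thus open, contains $s(0)=0$, and is
relatively closed in the open ball of radius $u_0$. It therefore contains that
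ball. Given $u\in(0,u_0)$, solve $s(\bb)=-u\be_r$, set $\ba=-\bb/\|\bb\|$, and
choose $x$ with $m_0(x,\ba)=-\|\bb\|$. By \eqref{eq:s}, this proves the claim.

Since $|t_r|\leq C$, we can choose a constant $C_1$ that exceeds $x$ at every
admissible point with $u\geq1/(2\bar C)$, and that with high probability exceeds
$\sup_{\|\ba\|=1}\|\hSigma(\ba)\|$. Let $\cA$ be the set of admissible points
$q=(x,\ba)$ with $x\leq C_1$. On $\cA$ we have $c\leq\|\bb\|=|m_0|\leq1/\delta$.
So Assumption \ref{assump:est} and \eqref{eq:curve} give
\begin{equation}\label{eq:lip}
\|q_1-q_2\|\leq C|u(q_1)-u(q_2)|\qquad\text{for }q_1,q_2\in\cA.
\end{equation}

\emph{The error.} Put $h=n^{-1/2+\eps/2}$ and $E=-m_0(\hK-K)$, a function of
$(x,\ba)\in\R^{1+k}$. By Lemma \ref{lem:perturb}, for a small constant $c_2$, on
the $3c_2$-neighborhood of $\cA$ the point $x$ is at distance at least
$\delta/2$ from $\supp(\mu_0(\ba))$, and $m_0$ and $K$ have two bounded
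derivatives. Apply Lemma \ref{lem:bulk} and \eqref{eq:close} on an
$n^{-1/2}$-net of this neighborhood. When $\|X\|\leq C$, the matrix
$X'F(\ba)X-x\Id$ is $C$-Lipschitz in $(x,\ba)$. So the bound $\|G\|\leq C$
extends from the net to the neighborhood, and $\hK$ also has two bounded
derivatives. Hence, with high probability, $\|E\|\leq h$ on the
$2c_2$-neighborhood. A difference quotient with step $\sqrt h$ then bounds the
first derivatives of $E$ by $C\sqrt h$ on the $c_2$-neighborhood. We work on
this event. By \eqref{eq:schur}, the outputs come exactly from the points of
$\cA$ where $\Id-uW+E$ is singular.\medskip

\emph{Each output estimates a spike.} At such a point, any unit null vector
$\by$ satisfies $\|(\Id-uW)\by\|\leq h$. So $|1-u\theta_i|\leq h$ for some index
$i$. Then $u\geq c$, and all other eigenvalues of $\Id-uW$ have modulus at least
$c$. It follows that $i$ is unique and that, for a suitable sign of $\bv_i$,
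\[|\hmu-(\sigma_r^2+\theta_i)|=|1/u-\theta_i|\leq Ch,\qquad
\|\by-\bv_i\|\leq Ch.\]
In particular the null space is one-dimensional. By \eqref{eq:schur},
$P_\cS\hv=\pm\alpha\by$ for some $\alpha\in(0,1]$.\medskip

\emph{No spike is estimated twice.} Suppose $q_1,q_2\in\cA$ give outputs with
the same index $i$, with parameters $u_1,u_2$ and null vectors $\by_1,\by_2$
near $\bv_i$. Then $|u_1-u_2|\leq Ch$. By \eqref{eq:lip} and the derivative
bound for $E$,
\begin{align*}
0&=\by_2'\big[(\Id-u_1W+E(q_1))-(\Id-u_2W+E(q_2))\big]\by_1\\
&=(u_2-u_1)\theta_i+O(\sqrt h\,|u_1-u_2|).
\end{align*}
As $\theta_i\geq\tau$, this forces $u_1=u_2$, and so $q_1=q_2$.\medskip

\emph{Every large spike is estimated.} Suppose $\theta_i>2/u_0$. As $u$ runs
over $[1/(2\theta_i),2/\theta_i]$, the corresponding admissible point exists,
lies in $\cA$, and moves continuously by \eqref{eq:lip}. The $i$th smallest
eigenvalue of $\Id-uW+E$ stays within $h$ of $1-u\theta_i$, which goes from
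$1/2$ to $-1$. It therefore vanishes somewhere, giving an output with index $i$.

These three statements prove (a) and (b), with $c_0=C+2/u_0$ where $C$ bounds
$\sigma_r^2$.
\end{proof}

\appendix
\section{Resolvent approximations}\label{app:resolvent}
Here $F$ is any real symmetric $M\times M$ matrix. Constants depend only on
$\delta$ and on upper bounds for $\|F\|$ and $M/N$.

\subsection{Preliminaries}\label{app:prelim}
We use four standard facts about the Gaussian matrix $X$. If $f(X)$ is smooth
and complex-valued, and $f$ and $\nabla f$ grow at most polynomially, then
integration by parts and the Poincar\'e inequality give
\begin{equation}\label{eq:gauss}
\E[X_{aj}f]=N^{-1}\E[\partial f/\partial X_{aj}],\qquad
\E|f-\E f|^2\leq N^{-1}\E\|\nabla f\|_\HS^2.
\end{equation}
If $f$ is real and $\kappa$-Lipschitz for $\|\cdot\|_\HS$, then for $t>0$,
\begin{equation}\label{eq:conc}
\P[|f-\E f|>t]\leq2e^{-Nt^2/(2\kappa^2)}.
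\end{equation}
Finally,
\begin{equation}\label{eq:norm}
\P\big[\|X\|>1+\sqrt{M/N}+t\big]\leq e^{-Nt^2/2}.
\end{equation}
See \cite[Theorems 3.20 and 5.6]{BLM13} and \cite[Theorem II.13]{DS01}. We set
$C_0=2+\sqrt{M/N}$.

We also need that $m_0(z)$ is a nondegenerate zero of
\[\Phi(u)=1+zu-u\tr F(\Id+uF)^{-1}.\]

\begin{lemma}\label{lem:stable}
There are $\rho,c,C>0$ such that, if $z\in\cU_\delta$ and
$|u-m_0(z)|\leq\rho$, then
\[\|(\Id+uF)^{-1}\|\leq C,\qquad |\Phi(u)|\geq c\,|u-m_0(z)|.\]
\end{lemma}
\begin{proof}
For small $\rho$, the first bound follows from $\|J\|\leq C$ and a Neumann
series. It implies that $\partial_u^2\Phi=2\tr F^2(\Id+uF)^{-3}$ is bounded on
the disc. By \eqref{eq:MP}, $\Phi(m_0)=0$ and $|m_0|^{-1}\leq|z|+C$. Computing
$\partial_u\Phi(m_0)$ directly, and also by differentiating $\Phi(m_0)=0$ in
$z$, we find
\[\partial_u\Phi(m_0)=z-\tr FJ^2,\qquad
\partial_u\Phi(m_0)\,\partial_zm_0=-m_0.\]
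As $|\partial_zm_0|\leq\delta^{-2}$, this gives
$|\partial_u\Phi(m_0)|\geq\max\{|z|-C,\ \delta^2/(|z|+C)\}\geq c$. Taylor's
theorem gives the second bound, after decreasing $\rho$ and $c$.
\end{proof}

\subsection{The mean of the resolvent}
Write $g=\tr G$ and $\bar g=\E g$.

\begin{lemma}\label{lem:mean}
Let $z\in\cU_\delta$ with $\eta=\Im z\geq N^{-1/2}$. Then, for deterministic
$A\in\C^{M\times M}$ with $\|A\|\leq1$,
\[|\bar g-m_0|\leq C/N,\qquad |\E\tr A\Delta|\leq C/N.\]
\end{lemma}
\begin{proof}
We have $Q_{ab}=\sum_jX_{aj}(GX')_{jb}$ and
\[\frac{\partial(GX')_{jb}}{\partial X_{aj}}
=G_{jj}(\Id-FQ)_{ab}-(FXG)_{aj}(GX')_{jb}.\]
So integration by parts gives $\E Q=\E[g(\Id-FQ)]-N^{-1}\E[FXG^2X']$. That is,
\begin{equation}\label{eq:stein}
(\Id+\bar gF)\,\E Q=\bar g\Id+\cR,\qquad
\cR=-\E[(g-\bar g)FQ]-N^{-1}\E[FXG^2X'].
\end{equation}

To bound $\cR$, compute the gradients in $X$:
\[\nabla g=-2N^{-1}FXG^2,\qquad \nabla\tr AQ=N^{-1}(\Id-FQ)(A+A')XG.\]
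Note that $\|G\|\leq1/\eta\leq\sqrt N$ and $N^{-1}\|G\|_\HS^2=\Im g/\eta$. So
the squared Hilbert-Schmidt norms of both gradients are at most
$C(1+\|X\|)^6\Im g/\eta$, and so is $|\tr AFXG^2X'|$. The first term of
$\tr A\cR$ is a covariance of $g$ and $\tr AFQ$, which we bound by
Cauchy-Schwarz and the Poincar\'e inequality. This gives
\begin{equation}\label{eq:remainder}
|\tr A\cR|\leq\frac CN\,\E\Big[(1+\|X\|)^6\frac{\Im g}\eta\Big]
\leq\frac CN\Big(1+\frac{\Im\bar g}\eta\Big)
\leq\frac CN+\frac C{\sqrt N}|\bar g-m_0|.
\end{equation}
In the second step, the event $\|X\|>C_0$ is handled by \eqref{eq:norm} and
$\Im g/\eta\leq N$. The third step uses $\Im m_0/\eta\leq\delta^{-2}$.

Suppose for now that $|\bar g-m_0|\leq\rho$, so that Lemma \ref{lem:stable}
applies at $u=\bar g$. Multiply \eqref{eq:stein} by $F(\Id+\bar gF)^{-1}$ and
take the trace. Since $\tr FQ=\tr X'FXG=1+zg$, the result is
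$\Phi(\bar g)=\tr F(\Id+\bar gF)^{-1}\cR$. Hence
\[c\,|\bar g-m_0|\leq|\Phi(\bar g)|\leq C/N+CN^{-1/2}|\bar g-m_0|,\]
and so $|\bar g-m_0|\leq C/N$.

Thus $|\bar g-m_0|$ takes no value in $(C/N,\rho]$ on the ray $z+i[0,\infty)$,
which lies in $\cU_\delta$. It is continuous on this ray and tends to $0$ at
infinity, so it is at most $C/N$ throughout. Finally, \eqref{eq:stein} and
\eqref{eq:remainder} give
\[\E\tr AQ=\bar g\tr A(\Id+\bar gF)^{-1}+O(1/N)=\tr AQ_0+O(1/N).\qedhere\]
\end{proof}

\subsection{The spectrum and linear functions of the resolvent}
\label{app:linear}

\begin{proof}[Proof of Lemma \ref{lem:bulk}]
Fix $x\in\cU_\delta\cap\R$, let $\eta=N^{-1/3}$, and consider the positive
function
\[\phi(y)=\eta\,\Im\Big(\frac1{y-x-i\eta}-\frac{1/2}{y-x-2i\eta}\Big)
=\frac{3\eta^4}{((y-x)^2+\eta^2)((y-x)^2+4\eta^2)}.\]
It is at least $3/10$ on $[x-\eta,x+\eta]$ and at most $3\eta^4/\delta^4$ on
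$\supp(\mu_0)$. By Lemma \ref{lem:mean} at $x+i\eta$ and $x+2i\eta$,
\[\E\Tr\phi(X'FX)\leq N\int\phi\,d\mu_0+C\eta\leq C(N\eta^4+\eta)
\leq CN^{-1/3}.\]
By Markov's inequality and \eqref{eq:norm}, the set
\[\cG_x=\{X:\ \|X\|\leq C_0,\ \dist(x,\spec(X'FX))>\eta\}\]
has probability at least $1/2$. Let $f(X)$ be the Hilbert-Schmidt distance from
$X$ to $\cG_x$. This function is 1-Lipschitz and vanishes with probability at
least $1/2$, so \eqref{eq:conc} forces $\E f\leq2N^{-1/2}$. A second use of
\eqref{eq:conc} gives $f\prec N^{-1/2}$.

By Weyl's inequality, moving $X$ a distance $t\leq1$ from a point of $\cG_x$
moves each eigenvalue of $X'FX$ by at most $Ct$. As $\eta=N^{-1/3}$, we conclude
that with high probability no eigenvalue lies within $\eta/2$ of $x$. To finish,
take a union bound over an $(\eta/2)$-net of
$\{x\in\cU_\delta\cap\R:|x|\leq C_0^2\|F\|\}$, and use \eqref{eq:norm} to
exclude larger eigenvalues.
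\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Let $\eta=N^{-1/2}$, $z=x+i\eta$, and $\psi=\tr A\Delta$. By Lemma
\ref{lem:bulk}, the set
\[\cG=\{X:\ \|X\|\leq C_0,\ \spec(X'FX)\subset\supp(\mu_0)_{\delta/2}\}\]
has high probability. On $\cG$ we have $\|G(z)\|\leq2/\delta$. So the resolvent
identity gives $\|Q(X_1)-Q(X_2)\|_\HS\leq C\|X_1-X_2\|_\HS$ for any
$X_1,X_2\in\cG$. Hence $\psi(z)$ is a bounded, $CN^{-1/2}$-Lipschitz function of
$X\in\cG$.

Extend its real and imaginary parts to all of $\R^{M\times N}$, keeping their
bounds and Lipschitz constants, and call the result $\tilde\psi$. By
\eqref{eq:conc}, $\tilde\psi-\E\tilde\psi\prec N^{-1}$. Since
$|\psi(z)|\leq C\sqrt N(1+\|X\|^2)$ for every $X$, Cauchy-Schwarz gives
\[|\E\tilde\psi-\E\psi(z)|\leq C\sqrt N\,\P[X\notin\cG]^{1/2}\leq1/N.\]
Lemma \ref{lem:mean} now yields $\psi(z)\prec N^{-1}$.

On $\cG$, the second derivative of $\psi$ is bounded along the segment from $x$
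to $z$. Therefore
\[\psi(z)=\psi(x)+iN^{-1/2}\partial_x\psi(x)+O(N^{-1}).\]
Both $\psi(x)$ and $\partial_x\psi(x)$ are real, so the real and imaginary parts
of this identity are the two claims.
\end{proof}

This completes the proofs of Theorems \ref{thm:outliers} and \ref{thm:vectors}.

\subsection{Dependence on \texorpdfstring{$F$}{F} and quadratic functions of the
resolvent}\label{app:quadratic}

\begin{proof}[Proof of Lemma \ref{lem:perturb}]
Use Lemma \ref{lem:stable} with $\delta/2$, and let
$\mathcal O=\{z:d(z)>\delta/2\}$. For the moment, let $\tilde F$ be any complex
matrix with $\|\tilde F-F\|<2c$, where $c$ is small. For $z\in\mathcal O$ and
$|u-m_0(z)|\leq\rho$, we then have $\|(\Id+u\tilde F)^{-1}\|\leq C$ and
$|\tilde\Phi(u)-\Phi(u)|\leq C\|\tilde F-F\|$. By Rouch\'e's theorem,
$\tilde\Phi$ has exactly one zero $u_*(z,\tilde F)$ in the open disc, and this
zero is simple. So $u_*$ is analytic in $(z,\tilde F)$, and it is real when $z$
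and $\tilde F$ are real.

For real symmetric $\tilde F$, the value $\tilde m_0(z)$ is a zero of
$\tilde\Phi$, and it lies in the disc when $\Im z>2/\rho$. Analytic continuation
along vertical rays gives $\tilde m_0=u_*$ on $\mathcal O\cap\C^+$. By Stieltjes
inversion, $\tilde\mu_0$ has no mass in $\mathcal O$, and so $\tilde m_0=u_*$ on
all of $\mathcal O$. Cauchy's estimates for the bounded analytic functions $u_*$
and $u_*(\Id+u_*\tilde F)^{-1}$ give the derivative bounds.

For $F=0$, the law $\mu_0$ is the point mass at $0$. The case $\delta=1$ thus
shows that $\supp(\tilde\mu_0)\subset(-1,1)$ whenever $\|\tilde F\|<c$. By
\eqref{eq:MP}, multiplying $F$ by a positive number dilates $\mu_0$ by that
number. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quadratic}]
For $0\leq\omega\leq N^{-1/2}$, let $\psi(\omega)$ be the value of
$\tr A\Delta(x)$ when $F$ is replaced by $F+\omega A$. By Lemma
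\ref{lem:perturb}, $x$ stays at distance at least $\delta/2$ from the
corresponding support. So Lemma \ref{lem:linear} gives
$\psi(0),\psi(N^{-1/2})\prec N^{-1}$. With high probability $\|X\|\leq C_0$ and
$\|G\|\leq C$ at $\omega=0$, and then $\|G\|\leq2C$ on the whole interval.
Together with Lemma \ref{lem:perturb}, this bounds $\partial_\omega^2\psi$ by a
constant. Taylor's theorem yields $\partial_\omega\psi(0)\prec N^{-1/2}$.

It remains to compute this derivative. At $\omega=0$,
\[\partial_\omega Q=-QAQ,\qquad
\partial_\omega Q_0=(\partial_\omega m_0)J^2-Q_0AQ_0,\qquad
\partial_\omega m_0=-(\partial_xm_0)\tr AJ^2.\]
The last identity holds because the right side of \eqref{eq:MP} has partial
derivatives $1/\partial_xm_0$ in $m_0$ and $\tr JAJ$ in $\omega$. Substituting
$Q=Q_0+\Delta$,
\[-\partial_\omega\psi(0)=\tr A\Delta A\Delta+2\tr(AQ_0A)\Delta
-(\partial_xm_0)(\tr AJ^2)^2.\]
The middle term is $\Op(N^{-1})$ by Lemma \ref{lem:linear}, and the lemma
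follows.
\end{proof}

\end{document}
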